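\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Continuous limits of bilateral and complex cascades]{Bilateral and Complex
Cascades: The Exact Condition for a Brownian Limit, and the List of All
Continuous Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b\ge2$ and let $W_0,\dots,W_{b-1}$ be integrable real or complex weights
whose sum has mean $1$ and is not constant. Suppose that the expected number of
non-zero weights exceeds $1$. The associated cascade is a martingale $(F_n)$ of
piecewise affine functions on $[0,1]$. Put $m=\E\sum_i|W_i|^2$. We show that
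$F_n/a_n$ converges weakly to a non-zero continuous process for some
$a_n\to\infty$ if and only if
\[
1\le m<\infty\qquad\text{and}\qquad \E\sum_i|W_i|^2\log(|W_i|^2/m)\le0 .
\]
The limit is then a Brownian motion, real or planar, run in an independent
multifractal time. One formula gives $a_n$ in all cases, the critical ones
included. More generally, we determine all the weights for which some
normalization of $F_n$ has a non-zero continuous limit. There are exactly three
kinds of limit, and no further moment assumption is needed.
\end{abstract}

\maketitle

\section{Introduction}

For sums of independent identically distributed variables, the central limit
theorem has a final form: one knows exactly which laws lead to Brownian motion,
and with which normalization. This paper obtains the corresponding statement for
multiplicative cascades with weights of arbitrary sign or argument.

The starting point is the bilateral canonical cascade of Barral and Mandelbrot
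\cite{BM}, whose weights are independent and equal to $\pm b^{-H}$. For $H>1/2$
the resulting martingale $(F_n)$ converges uniformly. For $H\le1/2$ it diverges,
but once normalized it converges weakly to Wiener's process. The proof computes
the limits of all the moments of the normalized endpoint.

General weights were studied by Barral, Jin and Mandelbrot \cite{BJM}. Put
$m(q)=\E\sum_i|W_i|^q$. They proved uniform convergence when $m(q)<1$ for some
$q\in(1,2]$, and left undecided the case where the minimum of $m$ equals $1$. In
the divergent case they proved that $F_n/\|F_n(1)\|_2$ is tight when
$m(q)^{1/q}<m(2)^{1/2}$ for some $q>2$. For real weights they identified the
only possible limit of this sequence as a Brownian motion in multifractal time,
and they proved convergence to it under strong assumptions on the moments.

Later work reached the boundaries between the phases, either for the endpoint
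$F_n(1)$ or for Gaussian models. On the boundary of the region of strong
convergence, Kolesko and Meiners \cite{KM} proved that $F_n(1)$ converges under
an additional logarithmic moment, and Madaule, Rhodes and Vargas \cite{MRV}
proved uniform convergence for dyadic lognormal weights. Iksanov, Kolesko and
Meiners \cite{IKM} described the fluctuations of $F_n(1)$ when it converges.
Gaussian limits in the divergent phase and on its boundaries are known for
complex branching Brownian motion \cite{HK} and for complex Gaussian
multiplicative chaos \cite{LRV,L1,L2}.

We assume only that the weights are integrable, and give a condition that is
necessary and sufficient for a functional central limit theorem
(Theorem~\ref{thB}). It involves no moment of order larger than $2$, it covers
complex weights, and it includes the critical cases, where the standard
deviation is the wrong normalization. We also settle the undecided boundary case
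of \cite{BJM} (Theorem~\ref{thA}). Finally, we show that the list is complete.
Apart from positive cascades, strong limits and Brownian motions in multifractal
time, no normalization produces a non-zero continuous limit
(Theorem~\ref{thC}).

The main tool is a change of filtration. The sequence $F_n$ is a martingale in
$n$. If the tree is explored depth first, then $F_n(t)$ is also close to a
martingale in $t$, and the error is a sum of weights along a single branch.
Doob's inequality and the martingale central limit theorem then replace both
Kolmogorov's criterion and the method of moments.

Several ingredients are borrowed. The martingale in $t$ is a weighted
\L ukasiewicz path; a similar device is used for branching diffusions in
\cite{Po}. Obtaining a mixed Gaussian limit from the convergence of a quadratic
variation is the strategy of \cite{L1,L2}. Our bound along branches adapts the
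local time argument of A\"{\i}d\'ekon, Hu and Shi \cite{AHS}. The normalization
of the time change follows the barrier method of \cite{AS,BoM1}. The proof of
necessity uses stopping lines in the manner of the theory of smoothing equations
(see \cite{IM}).

Section~\ref{constr} defines the objects. Sections~\ref{secB}, \ref{secA} and
\ref{secC} state the results on weak convergence, on strong convergence and on
the classification of limits. The last four sections contain the proofs.

\section{Construction of the martingale and of the time change}\label{constr}

\subsection{Definitions and notations}
Fix an integer $b\ge2$. Let $\Sigma_n=\{0,\dots,b-1\}^n$, let
$\Sigma^*=\bigcup_{n\ge0}\Sigma_n$, and let $\Sigma$ be the set of infinite
words, which we call rays. We write $|u|$ for the length of $u$, $u|k$ for its
prefix of length $k$, and $u\preceq v$ when $u$ is a prefix of $v$. Put
$t_u=\sum_{k\le|u|}u_kb^{-k}$ and $I_u=[t_u,t_u+b^{-|u|}]$.

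The space $\mathcal C([0,1])$ of complex continuous functions carries the supremum
norm $\|\cdot\|$. A random function is \emph{non-zero} if it is not almost
surely identically $0$. The letters $c,C$ denote positive constants, which may
depend on the law of the weights and on fixed exponents; $C_x$ may also depend on
$x$.

\subsection{The cascade}
Let $W=(W_0,\dots,W_{b-1})$ be an integrable random vector in $\mathbb C^b$. Put
\[
m(q)=\E\sum_i|W_i|^q\quad(q>0),\qquad m(0)=\E\,\#\{i:W_i\ne0\}.
\]
The standing assumptions are
\[
\E\sum_iW_i=1,\qquad m(0)>1 .
\]
Note that $m(1)\ge1$, with equality exactly when all the $W_i$ are almost surely
non-negative.

Let $(W(u))_{u\in\Sigma^*}$ be independent copies of $W$, and let
$\F_n=\sigma(W(u):|u|<n)$. Define $Q(\emptyset)=1$ and $Q(ui)=Q(u)W_i(u)$. The
words with $Q(u)\ne0$ form a supercritical Galton--Watson tree. (If $m(0)\le1$,
this tree is finite or has a single branch, and no non-zero continuous limit can
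arise.)

Let $F_n$ be the continuous function that vanishes at $0$ and, for each
$w\in\Sigma_n$, is affine on $I_w$ with increment $Q(w)$. Put
\[
\xi=\sum_iW_i-1,\qquad \xi(u)=\sum_iW_i(u)-1,\qquad \sigma^2=\E|\xi|^2 .
\]
We call $W$ \emph{conservative} if $\xi=0$ almost surely. Independent weights
are conservative only if they are deterministic.

\subsection{The associated random walk}
Let $\alpha>0$ with $m(\alpha)<\infty$. Define $V(u)\in(-\infty,\infty]$ by
\[
e^{-V(u)}=|Q(u)|^\alpha/m(\alpha)^{|u|}.
\]
Let $(S_n)$ be the random walk with $S_0=0$ whose step satisfies
$\E f(S_1)=\E\sum_ie^{-V(i)}f(V(i))$. Here and below, words with $Q(u)=0$
contribute nothing to such sums. By induction one has the many-to-one formula
\begin{equation}\label{mto}
\E\sum_{|u|=n}e^{-V(u)}f\big(V(u|1),\dots,V(u|n)\big)=\E f(S_1,\dots,S_n).
\end{equation}
Since $\E e^{S_1}=m(0)\in(1,b]$, we have $\PP(S_1>0)>0$, and the drift
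\[
d(\alpha)=\E S_1=-\E\sum_i\frac{|W_i|^\alpha}{m(\alpha)}
\log\frac{|W_i|^\alpha}{m(\alpha)}
\]
is well defined in $[-\infty,\infty)$. The convex function
$\E e^{\theta S_1}=m((1-\theta)\alpha)/m(\alpha)^{1-\theta}$, $\theta\in[0,1]$,
has right derivative $d(\alpha)$ at $0$. Hence
\begin{equation}\label{drift}
d(\alpha)\ge0\iff m(q)^{1/q}\ge m(\alpha)^{1/\alpha}\ \text{ for all }q\in(0,\alpha),
\end{equation}
and the inequalities on the right are then strict.

Put
\[
p_n=\PP(S_1\ge0,\dots,S_n\ge0),\qquad p_0=1 .
\]
Let $G_n$ be defined like $F_n$, with the increments $e^{-V(w)}$ in place of
$Q(w)$.

\begin{proposition}\label{time}
Suppose that $m(\alpha)<\infty$ and $d(\alpha)\ge0$. Then $G_n/p_n$ converges
uniformly, in probability, to a continuous non-decreasing function
$G=G^{(\alpha)}$. Almost surely, $G(1)>0$ on the event that the tree survives.
\end{proposition}

\begin{remark}
When $d(\alpha)>0$, the sequence $p_n$ has a positive limit, and this is the
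theorem of Kahane and Peyri\`ere \cite{KP}. When $d(\alpha)=0$, it is a
Seneta--Heyde normalization of a critical cascade. This is known when $S_1$ has
finite variance \cite{AS,BKNSW,BoM1} or is attracted to a stable law
\cite{HLZ,BoM2}, for more general trees and under integrability conditions. We
need it with no assumption on the lower tail of $S_1$.
\end{remark}

\section{Weak convergence to Brownian motion in multifractal time, under a
necessary and sufficient condition}\label{secB}

Let $B$ be a Brownian motion independent of the weights, with $\E|B(1)|^2=1$. It
is real if $W\in\mathbb R^b$ almost surely. Otherwise it is planar, with
independent and identically distributed real and imaginary parts. We say that
$Z_n$ converges \emph{stably} to $Z$ if $\E[Y\Phi(Z_n)]\to\E[Y\Phi(Z)]$ for
every bounded continuous $\Phi$ on $\mathcal C([0,1])$ and every bounded
measurable function $Y$ of the weights. This implies convergence in law.

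\begin{theorem}\label{thB}
Suppose that $W$ is not conservative. There is a sequence $a_n\to\infty$ such
that $F_n/a_n$ converges in law in $\mathcal C([0,1])$ to a non-zero limit if and
only if
\begin{equation}\tag{B}
1\le m(2)<\infty\qquad\text{and}\qquad d(2)\ge0 .
\end{equation}
In that case, with $p_k$ associated with $\alpha=2$, one can take
\begin{equation}\label{an}
a_n^2=\sigma^2\sum_{k=0}^{n-1}m(2)^kp_k ,
\end{equation}
and $F_n/a_n$ converges stably to $B\circ G^{(2)}$.
\end{theorem}

\begin{remark}
(1) If $d(2)>0$, then $a_n^2\sim(\lim_kp_k)\,\E|F_n(1)|^2$. So
$F_n/\|F_n(1)\|_2$ converges to $B\circ\lim_nG_n$, the limit identified in
\cite{BJM} for real weights.

(2) If $d(2)=0$, then $p_k\to0$ and $F_n/\|F_n(1)\|_2$ tends to $0$. If moreover
$\E S_1^2<\infty$, then $p_k\sim ck^{-1/2}$ \cite[Section XII.7]{Fe}. In that case
$a_n$ is of order $m(2)^{n/2}n^{-1/4}$ when $m(2)>1$, and of order $n^{1/4}$ when
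$m(2)=1$.
\end{remark}

\begin{remark}
For the weights $\pm b^{-H}$ of \cite{BM} we have $m(2)=b^{1-2H}$, $S_1=\log b$,
$p_k=1$ and $G^{(2)}(t)=t$. Condition (B) reads $H\le1/2$, and we recover
Theorems 3.1 and 3.2 of that paper.

For a multifractal example, let
$W_i=\epsilon_ie^{\beta N_i-\beta^2/2}/(b\mu)$. Here the $N_i$ are standard
normal, the $\epsilon_i$ are signs of mean $\mu\in(0,1)$, and all are
independent. Then (B) reads $b\mu^2\le e^{\beta^2}\le\sqrt b$.
\end{remark}

\section{Strong convergence up to the boundary, and the associated functional
CLT}\label{secA}

\begin{theorem}\label{thA}
Suppose that
\begin{equation}\tag{A}
m(1)>1\qquad\text{and}\qquad m(\alpha)\le1\ \text{ for some }\alpha\in(1,2).
\end{equation}
Then $F_n$ converges uniformly, almost surely, to a continuous function $F$ with
$\E F(1)=1$. If $W$ is conservative, the same conclusion holds as soon as
$m(\alpha)\le1$ for some $\alpha>0$.
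\end{theorem}

When $m(2)<1$, the uniform limit $F$ exists by \cite[Theorem 2.1]{BJM}. The next
statement extends Theorem 6.1 of \cite{BM}. Its value at $t=1$ is treated in
\cite{IKM} under additional moment conditions, and a functional version for real
weights, also under additional moment conditions, is in \cite{BJM}.

\begin{theorem}\label{thR}
Suppose that $W$ is not conservative, that $m(2)<1$ and that $d(2)\ge0$. Put
$\widetilde a_n^{\,2}=\sigma^2\sum_{k\ge n}m(2)^kp_k$. Then
$(F-F_n)/\widetilde a_n$ converges stably to $B\circ G^{(2)}$.
\end{theorem}

\section{The list of all continuous limits}\label{secC}

The remaining condition concerns non-negative weights:
\begin{equation}\tag{P}
m(1)=1\qquad\text{and}\qquad d(1)\ge0 .
\end{equation}
By \eqref{drift}, (B) implies $m(q)>1$ for all $q<2$. So (P), (A) and (B) are
mutually exclusive.

\begin{theorem}\label{thC}
Suppose that $W$ is not conservative. There are numbers $a_n>0$ such that
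$F_n/a_n$ converges in law in $\mathcal C([0,1])$ to a non-zero limit if and only
if one of \textup{(P)}, \textup{(A)}, \textup{(B)} holds. Up to asymptotic
equivalence and a constant factor, the normalization and the limit are:
\begin{enumerate}
\item under \textup{(P)}, the numbers $p_n$ associated with $\alpha=1$, and
$G^{(1)}$;
\item under \textup{(A)}, the constant $1$, and $F$;
\item under \textup{(B)}, the numbers \eqref{an}, and $B\circ G^{(2)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two questions are not addressed here. When none of the three conditions holds,
there may be limits in weaker topologies; see \cite{MRV2} for the glassy phase of
branching Brownian motion. For conservative weights $F_n(1)=1$, so no
normalization is possible, and we give only the sufficient condition of
Theorem~\ref{thA}.
\end{remark}

\section{Proof of Proposition~\ref{time} concerning the time change}

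For $x\ge0$ put $\tau_x=\inf\{n:S_n<-x\}$ and $p_n(x)=\PP(\tau_x>n)$, so that
$p_n=p_n(0)$. We begin with two lemmas on random walks. They are of a classical
type, but we need them without any assumption on the variance.

\begin{lemma}\label{ballot}
Let $S$ be any real random walk with $S_0=0$ and $\PP(S_1\ne0)>0$. For all
$x,y\ge0$, $z\in\mathbb R$ and $n\ge0$,
\begin{gather}
\PP(\tau_x>n,\ x+S_n\le y)\le C(1+x)^2(1+y)^2(1+n)^{-3/2},\label{b1}\\
\sum_{k\ge0}\PP(\tau_x>k,\ S_k\in[z,z+1])\le C(1+x).\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
Define measures on $[0,\infty)$ by $\nu_0^\pm=\delta_0$ and
\[
\nu_n^+=\PP(S_1,\dots,S_n\ge0,\ S_n\in\cdot\,),\qquad
\nu_n^-=\PP(S_1,\dots,S_n<0,\ -S_n\in\cdot\,).
\]
By time reversal, $\sum_n\nu_n^+$ and $\sum_n\nu_n^-$ are the renewal measures of
the weak ascending and strict descending ladder heights, which may be defective.
Both measures therefore give uniformly bounded mass to intervals of length $1$.
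Cutting the path at the first time it attains its minimum, and reversing the
first part, gives
\begin{equation}\label{cut}
\PP(\tau_x>n,\ S_n\in A)=\sum_{j=0}^n\int_{[0,x]}\nu_{n-j}^+(A+a)\,\nu_j^-(da).
\end{equation}
Summing over $n$ proves \eqref{b2}.

Let $\pi_i^+=\PP(S_i\ge0,\,S_i\in\cdot\,)$ and
$\pi_i^-=\PP(S_i<0,\,-S_i\in\cdot\,)$. The Spitzer--Baxter identity
\cite[Section XVIII.3]{Fe} states that
$\sum_ns^n\nu_n^\pm=\exp(\sum_is^i\pi_i^\pm/i)$ for $0\le s<1$, products being
convolutions. Differentiating in $s$ gives
\begin{equation}\label{SB}
n\nu_n^\pm=\sum_{i=1}^n\pi_i^\pm*\nu_{n-i}^\pm .
\end{equation}
We also have $\PP(|S_i|\le y)\le C(1+y)i^{-1/2}$. This is the concentration
inequality \cite[Chapter III]{Pe} if $S_1$ is not constant, and is obvious
otherwise.

Let $u_n=\nu_n^\pm([0,y])$. Then $\sum_nu_n\le C(1+y)$, and \eqref{SB} gives
$nu_n\le\sum_{i=1}^n\PP(|S_i|\le y)u_{n-i}$. In particular $nu_n\le C(1+y)$. Use
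this bound for $u_{n-i}$ in the terms $i\le n/2$, and use the bound on
$\sum_nu_n$ for the other terms. We obtain
\begin{equation}\label{nu}
\nu_n^\pm([0,y])\le C(1+y)^2(1+n)^{-3/2}.
\end{equation}
By \eqref{cut}, the left side of \eqref{b1} is at most
$\sum_j\nu_j^-([0,x])\,\nu_{n-j}^+([0,y])$. So \eqref{nu} implies \eqref{b1}.
\end{proof}

Put $R(x)=\sum_n\nu_n^-([0,x])$. As a renewal function, $R$ is non-decreasing and
subadditive, with $R(0)=1$ and $R(x)\le C(1+x)$. If $S$ does not drift to
$-\infty$, then $R$ is harmonic for the killed walk \cite{BD}:
\begin{equation}\label{harm}
\E[R(x+S_1);\,x+S_1\ge0]=R(x)\qquad(x\ge0).
\end{equation}

\begin{lemma}\label{ratio}
Suppose that $\E e^{S_1}<\infty$, $\PP(S_1>0)>0$ and $\E S_1\ge0$.
\begin{enumerate}
\item We have $\sum_{j=0}^np_j\le C(1+n)p_n$. In particular $p_n\ge c/(1+n)$ and
$p_{\lfloor n/2\rfloor}\le Cp_n$.
\item We have $p_n(x)\le C(1+x)^2p_n$. As $n\to\infty$, $p_{n+1}/p_n\to1$ and
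$p_n(x)/p_n\to R(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first show that $\inf_n\PP(S_n\ge0)>0$. Put $k(y)=e^y-1-y$ and
\[
\phi(\theta)=\E e^{\theta S_1}-1=\theta\,\E S_1+\E k(\theta S_1).
\]
The function $k(y)/y^2$ is increasing. Hence $k(2y)\le4k(y)$ for $y\le0$, and for
$\theta\le1/2$,
\[
\E k(2\theta S_1^+)\le4\theta^2\,\E k(S_1^+),\qquad
\E k(\theta S_1^+)\ge\tfrac12\theta^2\,\E (S_1^+)^2 .
\]
It follows that $0<\phi(2\theta)\le C\phi(\theta)$ for $0<\theta\le1/2$. For large
$n$, choose $\theta\le1/2$ with $\phi(\theta)=1/n$. Then
\[
2\le\E e^{\theta S_n}\le1+(\E e^{2\theta S_n})^{1/2}\,\PP(S_n\ge0)^{1/2}
\le1+e^{C/2}\,\PP(S_n\ge0)^{1/2}.
\]
For the remaining $n$, use $\PP(S_n\ge0)\ge\PP(S_1>0)^n$. Taking total masses in
\eqref{SB} now gives $np_n\ge c\sum_{j<n}p_j$. Since $p_n$ is non-increasing, (1)
follows.

(2) By \eqref{cut}, $p_n(x)=\sum_{j\le n}\nu_j^-([0,x])\,p_{n-j}$. Hence
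$\liminf p_n(x)/p_n\ge R(x)$. As in \cite{BD}, apply Fatou's lemma to
$p_{n+1}=\E[p_n(S_1);S_1\ge0]$. With \eqref{harm} this gives
$\liminf p_{n+1}/p_n\ge1$, so $p_{n+1}/p_n\to1$.

In the sum for $p_n(x)$, the terms $j>n/2$ contribute at most
$C(1+x)^2n^{-1/2}p_n$, by \eqref{nu} and (1). For $j\le n/2$, the ratio
$p_{n-j}/p_n$ is bounded, and it tends to $1$ for each fixed $j$. This gives the
upper bound, and dominated convergence gives the limit.
\end{proof}

We return to the cascade. For $x\ge0$ put
\begin{gather*}
\A_x=\{u:\ Q(u)\ne0,\ V(u|k)\ge-x\text{ for all }k\le|u|\},\\
\Omega_x=\{V(u)\ge-x\text{ for all }u\in\Sigma^*\}.
\end{gather*}
The maximal inequality for the martingale $\sum_{|u|=n}e^{-V(u)}$ gives
\begin{equation}\label{barrier}
\PP(\Omega_x)\ge1-e^{-x}.
\end{equation}
By \eqref{mto} and \eqref{b1}, summed over unit intervals of values of $x+S_n$,
we have for fixed $q\ge0$ and $r>1$
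\begin{equation}\label{key}
\E\sum_{u\in\A_x,\,|u|=n}(1+x+V(u))^q\,e^{-rV(u)}\le C_x(1+n)^{-3/2}.
\end{equation}
From now on $r=5/4$. We shall use the inequality of von Bahr and Esseen
\cite{vBE}: martingale differences satisfy
$\E|\sum_jX_j|^q\le C\sum_j\E|X_j|^q$ for $1\le q\le2$.

\begin{proof}[Proof of Proposition~\ref{time}]
Fix $x$. Define
\begin{align*}
H_n(u)&=\one_{\{u\in\A_x\}}\,e^{-V(u)}\,p_{n-|u|}(x+V(u))/p_n&&(|u|\le n),\\
\Delta_n(u)&=\sum_iH_n(ui)-H_n(u)&&(|u|<n).
\end{align*}
By the Markov property of $S$, $\E[\Delta_n(u)\,|\,\F_{|u|}]=0$. So the
$\Delta_n(u)$, listed generation by generation, are martingale differences.
Jensen's inequality gives $\E|\Delta_n(u)|^r\le C\sum_i\E H_n(ui)^r$.

By Lemma~\ref{ratio}(2) and \eqref{key}, for $1\le k\le n$,
\begin{equation}\label{Hsum}
\sum_{k\le|u|\le n}\E H_n(u)^r
\le C_x\sum_{j=k}^n\Big(\frac{p_{n-j}}{p_n}\Big)^{r}j^{-3/2}\le C_xk^{-1/4}.
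\end{equation}
Indeed, the terms $j\le n/2$ add up to at most $Ck^{-1/2}$. For the others,
Lemma~\ref{ratio}(1) gives $(p_{n-j}/p_n)^{1/4}\le Cn^{1/4}$ and
$\sum_jp_{n-j}/p_n\le Cn$, so they add up to at most $Cn^{-1/4}$.

Put $\mu_n(u)=\sum_{w\succeq u,\,|w|=n}H_n(w)$. For $|u|\le k\le n$,
\[
\mu_n(u)=\sum_{v\succeq u,\ |v|=k}H_n(v)
+\sum_{v\succeq u,\ k\le|v|<n}\Delta_n(v).
\]
By \eqref{Hsum}, the last sum has $r$-th moment at most $C_xk^{-1/4}$, uniformly
in $n$. For fixed $v$, Lemma~\ref{ratio}(2) shows that $H_n(v)$ converges
boundedly to
\begin{equation}\label{H}
H(v)=\one_{\{v\in\A_x\}}\,e^{-V(v)}R(x+V(v)).
\end{equation}
Hence $\mu_n(u)$ is a Cauchy sequence in $L^r$. Its limit $\mu(u)\ge0$ satisfies
$\mu(u)=\sum_i\mu(ui)$ and $\E\mu(\emptyset)=\lim p_n(x)/p_n=R(x)$.

The same decomposition with $k=|u|$ gives
$\E\sum_{|u|=k}\mu(u)^r\le C_xk^{-1/4}$. So the non-increasing sequence
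$\max_{|u|=k}\mu(u)$ tends to $0$ almost surely. The $\mu(u)$ are therefore the
increments over the $I_u$ of a continuous non-decreasing function $G^x$ with
$G^x(0)=0$.

Let $G_n^x$ be defined like $G_n$, keeping only the words of $\A_x$. We have shown
that
\begin{equation}\label{L1}
G_n^x(t)/p_n\to G^x(t)\ \text{ in $L^1$, for every $b$-adic }t.
\end{equation}
By monotonicity and the continuity of $G^x$, the convergence is uniform in
probability. On $\Omega_x$ we have $G_n=G_n^x$. So \eqref{barrier} shows that
$G_n/p_n$ converges uniformly in probability to a function $G$, equal to $G^x$ on
$\Omega_x$.

Since $G(1)\ge G^0(1)$, we have $\PP(G(1)=0)<1$. Since $p_{n-1}/p_n\to1$, we have
$G(1)=\sum_ie^{-V(i)}G_i(1)$, where the $G_i$ are independent copies of $G$,
independent of $W(\emptyset)$. So $\PP(G(1)=0)$ is a fixed point of the offspring
generating function. It must be the extinction probability.
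\end{proof}

\section{Proof of the direct part of Theorem~\ref{thB}}\label{proofB}

Define
\[
M_n(t)=\sum_{|u|<n,\ t_u<t}Q(u)\xi(u),\qquad
L_{K,N}=\sup_{\eta\in\Sigma}\ \sum_{K\le k<N}\ \sum_i|Q((\eta|k)i)| ,
\]
where $N=\infty$ is allowed. List the words of length less than $n$ in
lexicographic order, each word coming before its extensions. Then $Q(u)$ depends
only on weights attached to earlier words, so the $Q(u)\xi(u)$ are martingale
differences. Moreover, $t_u$ is non-decreasing along the list. Thus \emph{the
values of $M_n$ are partial sums of one martingale}.

\begin{lemma}\label{dfs}
For $1\le n<N$,
\[
\|F_n-M_n\|\le1+L_{0,n},\qquad \|(F_N-F_n)-(M_N-M_n)\|\le L_{n-1,N}.
\]
\end{lemma}

\begin{proof}
Let $t\in(0,1]$, and let $\eta$ be the ray such that
$t_{\eta|n}<t\le t_{\eta|n}+b^{-n}$ for all $n$. The words $u$ with $|u|<n$ and
$t_u<t$ form a subtree containing the root. Since
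$Q(u)\xi(u)=\sum_iQ(ui)-Q(u)$, the quantity $1+M_n(t)$ is the sum of $Q(v)$ over
the children $v$ of this subtree that lie outside it.

These children are the words of $\Sigma_n$ up to and including $\eta|n$, and the
words $(\eta|k)i$ with $k<n$ and $i>\eta_{k+1}$. Hence, for some
$\theta_n\in[0,1)$,
\[
1+M_n(t)=F_n(t)+\theta_nQ(\eta|n)+\sum_{k<n}\ \sum_{i>\eta_{k+1}}Q((\eta|k)i).
\]
Both bounds follow.
\end{proof}

The next lemma does not use the assumption $\E\sum_iW_i=1$. Compared with
\cite{AHS}, it also counts the siblings of the vertices of the ray, and it allows
$S_1$ to have infinite variance.

\begin{lemma}\label{rays}
If $m(\alpha)\le1$ for some $\alpha>0$, then almost surely $L_{0,\infty}<\infty$
and $L_{K,\infty}\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
The function $m$ is continuous on $[0,\alpha]$ and $m(0)>1$, so we may assume that
$m(\alpha)=1$. Then $|Q(u)|=e^{-V(u)/\alpha}$. Fix $x$. For an integer $y\ge0$,
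call $u$ \emph{$y$-marked} if $u\in\A_x$ and $0\le x+\min_iV(ui)\le y$. Such a word
has a child $v\in\A_x$ with $V(v)\le y-x$. By \eqref{mto} and \eqref{b2}, the
expected number of $y$-marked words is finite.

Let $(W^k,i_k)_{k\ge1}$ be independent and identically distributed, with
$\E f(W^1,i_1)=\E\sum_i|W_i|^\alpha f(W,i)$. Realize the walk by
$S_k-S_{k-1}=-\alpha\log|W^k_{i_k}|$. Formula \eqref{mto} extends, by the same
induction, to functions of the weight vectors and of the letters met along the
path to $u$. Put $S_k^*=S_{k-1}-\alpha\log\max_i|W_i^k|$. Call step $k$ marked if
$\tau_x>k-1$ and $0\le x+S_k^*\le y$.

Given the past and $W^k$, the index $i_k$ is drawn with probability proportional
to $|W_i^k|^\alpha$. So $S_k=S_k^*$ with conditional probability at least $1/b$.
After any stopping time, the conditional expected number of marked steps is
therefore at most $b$ times that of the steps with $\tau_x>k$ and $x+S_k\le y$. By
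the Markov property at the first such step and \eqref{b2}, it is at most
$C(1+y)^2$. Put $\ell_y=\lceil2C(1+y)^2\rceil$. Markov's inequality, applied $j$
times, shows that there are at least $j\ell_y$ marked steps with probability at
most $2^{-j}$.

Let $y\ge1$, and suppose that some ray carries at least $2y\ell_y$ words that are
$y$-marked. The word of rank $2y\ell_y$ among them has a child $v$ with
$e^{-V(v)}\ge e^{-y}$. The probability of this event is thus at most
\[
e^y\,\E\sum_ve^{-V(v)}\,
\one_{\{\text{the parent of $v$ is the $y$-marked word of rank $2y\ell_y$ on its line}\}}
\le e^y4^{-y}.
\]
By the Borel--Cantelli lemma, almost surely, for all large $y$, every ray carries
at most $Cy^3$ words that are $y$-marked.

Now work on $\Omega_x$. A word $u$ having a child with non-zero $Q$ is $y$-marked
for $y=\lceil x+\min_iV(ui)\rceil$, and then
$\sum_i|Q(ui)|\le be^{(x-y+1)/\alpha}$. For large $y_0$, the words with $y>y_0$
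contribute at most $C_x\sum_{y>y_0}y^3e^{-y/\alpha}$ along any ray. The words with
$y\le y_0$ are finite in number. This proves the lemma on $\Omega_x$, and we let
$x\to\infty$.
\end{proof}

In the rest of this section $\alpha=2$, $m=m(2)<\infty$, $d(2)\ge0$ and
$\sigma>0$. We have $|Q(u)|^2=m^{|u|}e^{-V(u)}$. By \eqref{key} and Jensen's
inequality,
\begin{equation}\label{max}
\E\Big[\max_{|u|=k}|Q(u)|;\,\Omega_x\Big]
\le m^{k/2}\big(C_xk^{-3/2}\big)^{1/(2r)}=C_x\,m^{k/2}k^{-3/5}\qquad(k\ge1).
\end{equation}

\begin{proposition}\label{window}
Let $K_n<N_n$ be integers with $K_n\to\infty$, and put
$s_n^2=\sigma^2\sum_{K_n\le k<N_n}m^kp_k$. Let $X_n$ be the affine interpolation
of $(M_{N_n}-M_{K_n})/s_n$ between the points $jb^{-N_n}$. Then $X_n$ converges
stably to $B\circ G$.
\end{proposition}

\begin{proof}
We use the following form of the martingale functional central limit theorem
\cite[Theorem VIII.3.33]{JS}. Consider the partial sum processes of an array of
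square integrable martingale differences in $\mathbb R^2$. Suppose that the
conditional Lindeberg condition holds. Suppose also that, on a dense set of
times, the sums of conditional covariances converge in probability to a
deterministic continuous function. Then the processes converge in law to the
continuous centered Gaussian martingale with that covariance. The limit being
continuous, the affine interpolations converge in $\mathcal C([0,1])$.

Our array consists of the $Q(u)\xi(u)/s_n$ with $K_n\le|u|<N_n$, in lexicographic
order. At a $b$-adic time $t$, and for large $n$, the sum of its conditional
covariances is determined by
\[
\Gamma_n(t)=\frac{\sigma^2}{s_n^2}\sum|Q(u)|^2,\qquad
\Gamma_n'(t)=\frac{\E\xi^2}{s_n^2}\sum Q(u)^2,
\]
where both sums run over $K_n\le|u|<N_n$ with $t_u<t$.

\smallskip
\emph{Step 1: $\Gamma_n(t)\to G(t)$ in probability.}
On $\Omega_x$, $\Gamma_n(t)$ is an average of the variables $G_k^x(t)/p_k$,
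$K_n\le k<N_n$, with the deterministic weights $\sigma^2m^kp_k/s_n^2$. Apply
\eqref{L1} and \eqref{barrier}.

\smallskip
\emph{Step 2: the term $\Gamma_n'$.}
If $W$ is real, then $\Gamma_n'=\Gamma_n$. Otherwise we show that
$\Gamma_n'(t)\to0$ in probability. Put $\gamma=\E\sum_iW_i^2/m$. If
$|\gamma|=1$, all the $W_i$ lie almost surely on one fixed line through $0$, and
this line is $\mathbb R$ because $\E\sum_iW_i=1$. Hence $|\gamma|<1$.

Let $Y_k=m^{-k}\sum Q(u)^2$, summed over $u\in\A_x$ with $|u|=k$ and $t_u<t$. For
$k$ at least the generation of $t$, the difference
$\E[Y_{k+1}|\F_k]-\gamma Y_k$ comes only from the children that leave $\A_x$. By
\eqref{mto} and Lemma~\ref{ratio}, its $L^1$ norm is at most
$p_k(x)-p_{k+1}(x)=o(p_k)$. By the von Bahr--Esseen inequality and \eqref{key},
\[
\big\|Y_{k+1}-\E[Y_{k+1}|\F_k]\big\|_r\le C_xk^{-6/5}=o(p_k).
\]
Therefore $\E|Y_{k+1}|/p_{k+1}\le(|\gamma|+o(1))\,\E|Y_k|/p_k+o(1)$, and so
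$Y_k/p_k\to0$ in $L^1$. We conclude as in Step 1.

\smallskip
\emph{Step 3: the Lindeberg condition.}
Let $Q_n^*$ be the maximum of $|Q(u)|$ over $K_n\le|u|<N_n$. By \eqref{key} and
the bound $p_k\ge c/k$,
\[
\E[(Q_n^*)^{2r};\Omega_x]\le C_x\sum_{K_n\le k<N_n}m^{kr}k^{-3/2}
\le C_xK_n^{-1/4}\sum_{K_n\le k<N_n}(m^kp_k)^r\le C_xK_n^{-1/4}s_n^{2r}.
\]
So $Q_n^*/s_n\to0$ in probability. The conditional Lindeberg sum at level
$\varepsilon$ is at most $\sigma^{-2}\Gamma_n(1)\,\upsilon(\varepsilon s_n/Q_n^*)$,
where $\upsilon(a)=\E[|\xi|^2;|\xi|>a]$. It tends to $0$ in probability.

\smallskip
\emph{Step 4: conditioning.}
The function $\widehat G_n=G_{K_n}/p_{K_n}$ is $\F_{K_n}$-measurable and tends to
$G$ in probability. Consider the following errors, for $b$-adic $t$ and rational
$\varepsilon>0$: the differences $\Gamma_n(t)-\widehat G_n(t)$, the Lindeberg
sums, and, if $W$ is not real, the variables $\Gamma_n'(t)$. They are countably
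many and tend to $0$ in probability.

Every subsequence thus has a further subsequence along which, almost surely, two
things happen. First, $\widehat G_n\to G$ uniformly. Second, each error tends to
$0$ in probability under the conditional law given $\F_{K_n}$. Fix such a
realization. Under these conditional laws the array is still an array of
martingale differences, with the same conditional covariances. They converge to
those of $B\circ G$, where $G$ is now a fixed continuous function. So the theorem
quoted above applies.

It follows that, for bounded continuous $\Phi$,
\[
\E[\Phi(X_n)\,|\,\F_{K_n}]\to\E[\Phi(B\circ G)\,|\,\F_\infty]
\quad\text{in probability}.
\]
If $Y$ is a bounded function of the weights, then $\E[Y|\F_{K_n}]\to Y$ in $L^1$.
Stable convergence follows.
\end{proof}

\begin{proof}[Proof of the direct part of Theorem~\ref{thB}]
Assume (B). Since $m\ge1$ and $p_k\ge c/(1+k)$, we have $a_n\to\infty$. Take
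$N_n=n$, and let $K_n\to\infty$ so slowly that $s_n/a_n\to1$ and
$\|M_{K_n}\|/a_n\to0$ in probability. The function $F_n$ is affine between the
points $jb^{-n}$, so Lemma~\ref{dfs} gives
\[
\|F_n-s_nX_n\|\le1+L_{0,n}+\|M_{K_n}\|.
\]
It remains to check that $L_{0,n}/a_n\to0$ in probability. If $m=1$, this follows
from Lemma~\ref{rays}. If $m>1$, then \eqref{max} gives
$\E[L_{0,n};\Omega_x]\le C_xm^{n/2}n^{-3/5}$, whereas $a_n\ge cm^{n/2}n^{-1/2}$.
The limit is non-zero by Proposition~\ref{time}.
\end{proof}

\section{Proof of Theorems~\ref{thA} and \ref{thR} concerning strong
convergence}

Put $\psi(z)=\min(|z|,|z|^2)$. Let $X_j$ be martingale differences, and let
$\varepsilon=\sum_j\E\psi(X_j)$. Then
\begin{equation}\label{psi}
\E\sup_k\Big|\sum_{j\le k}X_j\Big|\le2\sqrt\varepsilon+2\varepsilon,\qquad
\PP\Big(\sup_k\Big|\sum_{j\le k}X_j\Big|>1\Big)\le4\varepsilon .
\end{equation}
To see this, split $X_j$ according to whether $|X_j|\le1$ and recenter both
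parts. Then apply Doob's $L^2$ inequalities to the first part and the triangle
inequality to the second.

\begin{proof}[Proof of Theorem~\ref{thA}]
In the conservative case $M_n=0$ and $F_n(1)=1$, so Lemmas~\ref{dfs} and
\ref{rays} give the result.

Assume (A). By continuity we may take $\alpha\in(1,2)$ with $m(\alpha)=1$. Then
$\E|\xi|^\alpha<\infty$ and $|Q(u)|=e^{-V(u)/\alpha}$. Because $1<\alpha<2$,
summing two geometric series gives
$\sum_{j\in\mathbb Z}e^j\psi(e^{-j/\alpha}z)\le C|z|^\alpha$. By \eqref{mto} and
\eqref{b2}, for every $s>0$,
\begin{equation}\label{green}
\E\sum_{u\in\A_x}\psi\Big(\frac{Q(u)\xi(u)}s\Big)
\le C(1+x)\sum_{j\in\mathbb Z}e^{j+1}\,\E\psi\Big(\frac{e^{-j/\alpha}\xi}s\Big)
\le C(1+x)s^{-\alpha}.
\end{equation}

Let $M_n^x$ be defined like $M_n$, keeping only the words of $\A_x$. Let
$\varepsilon_K$ be the contribution of the words $|u|\ge K$ to the left side of
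\eqref{green} with $s=1$. Then $\varepsilon_K\to0$. In lexicographic order,
\eqref{psi} gives
\[
\E\|M_N^x-M_K^x\|\le2\sqrt{\varepsilon_K}+2\varepsilon_K\qquad(N>K).
\]
For each $t$, $M_N^x(t)$ is a martingale in $N$, so $\|M_N^x-M_K^x\|$ is a
submartingale in $N$. Doob's inequality shows that
$\sup_{N>K}\|M_N^x-M_K^x\|\to0$ in probability. Hence $(M_n^x)$ is almost surely
uniformly Cauchy, and so is $(M_n)$, by \eqref{barrier}. By Lemmas~\ref{dfs} and
\ref{rays}, $F_n$ converges uniformly, almost surely.

Finally, $F_n(1)-1=M_n(1)$. List the words generation by generation, and apply
\eqref{psi}, \eqref{green} and \eqref{barrier} with $x=\alpha\log s$. For $s>1$
we get
\[
\PP\Big(\sup_n|F_n(1)-1|>s\Big)\le C(1+\log s)s^{-\alpha}.
\]
So $\sup_n|F_n(1)|$ is integrable, and $\E F(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thR}]
Apply Proposition~\ref{window} with $K_n=n$ and $N_n=2n$. Since $m=m(2)<1$, we
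have $s_n\ge cm^{n/2}n^{-1/2}$ and $s_n/\widetilde a_n\to1$. By Lemma~\ref{dfs},
\[
\|F-F_n-s_nX_n\|\le2L_{n-1,\infty}+\liminf_{N\to\infty}\|M_N-M_{2n}\|.
\]
By \eqref{max}, $\E[L_{n-1,\infty};\Omega_x]\le C_xm^{n/2}n^{-3/5}$. By Doob's
inequality, $\E\|M_N-M_{2n}\|^2\le4\sigma^2\sum_{k\ge2n}m^k$. Both error terms are
thus $o(s_n)$ in probability.
\end{proof}

\section{Proof of Theorem~\ref{thC} and of the converse part of
Theorem~\ref{thB}}

We use the following elementary fact. Suppose that non-negative variables $Y_n$
and $c_nY_n$, with constants $c_n>0$, both converge in law to non-zero limits.
Then $c_n$ converges in $(0,\infty)$. Indeed, $0$ and $\infty$ are not limit
points of $c_n$, and two distinct multiples of a non-zero non-negative variable
have distinct laws.

The three conditions are sufficient by Proposition~\ref{time},
Theorem~\ref{thA} and Section~\ref{proofB}. The fact above, applied to $\|F_n\|$,
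gives the uniqueness of the normalization. Under (P) or (A), the sequence
$\|F_n\|$ is almost surely bounded. So the converse part of Theorem~\ref{thB}
follows from Theorem~\ref{thC}.

It remains to prove necessity. We suppose that none of (P), (A), (B) holds and
that $F_n/a_n$ converges in law to a non-zero $Z$, and we derive a contradiction.
Put $X=Z(1)$.

\medskip
\noindent\emph{Step 1: the exponent.}
The function $m(q)^{1/q}$ is lower semicontinuous on $(0,2]$, finite at $1$, and
tends to $\infty$ at $0$. Let $\kappa$ be its minimum, attained at $\alpha$. By
\eqref{drift}, $d(\alpha)\ge0$. We claim that
\begin{equation}\label{alpha}
\alpha<2,\qquad\text{and}\qquad\kappa>1\ \text{ if }\ \alpha\ge1 .
\end{equation}
Suppose first that $m(1)=1$. As (P) fails, $m(q)<1$ for some $q<1$. By convexity
$m\ge1$ on $[1,2]$, so $\alpha<1$. Suppose next that $m(1)>1$. As (A) fails, $m>1$
on $[1,2)$. If $\alpha=2$, then $m(2)$ is finite, $m(2)\ge1$ by continuity, and
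(B) holds. This proves \eqref{alpha}.

The convex function $\log m(q)-q\log\kappa$ has a local minimum, equal to $0$, at
$\alpha$. Hence $\kappa=\inf_{q>0}m(q)^{1/q}$. From now on $V$, $S$ and $R$ refer
to this $\alpha$.

\medskip
\noindent\emph{Step 2: self-similarity of $Z$.}
Given continuous functions $f_0,\dots,f_{b-1}$ vanishing at $0$, let
$\mathcal K(f_0,\dots,f_{b-1})$ be the function equal to
$\sum_{j<i}W_jf_j(1)+W_if_i(bt-i)$ on $I_i$. Then $F_{n+1}$ has the law of
$\mathcal K$ applied to independent copies of $F_n$, independent of $W$. So
$F_{n+1}/a_n$ converges in law to $\mathcal K(Z^0,\dots,Z^{b-1})$, where the $Z^i$
are independent copies of $Z$. This limit is non-zero. Therefore
$a_n/a_{n+1}\to\lambda\in(0,\infty)$, and
\begin{equation}\label{fix}
Z\overset{d}{=}\lambda\,\mathcal K(Z^0,\dots,Z^{b-1}).
\end{equation}
Put $T(u)=\lambda^{|u|}Q(u)$. By iteration, the increment of $Z$ over $I_u$ has
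the law of $T(u)X$, with independent factors. So $X$ is not almost surely $0$.

We show that $\lambda=1/\kappa$. Note that $a_n^{1/n}\to1/\lambda$. By the
Hammersley--Kingman--Biggins theorem \cite[Theorem 1.3]{Shi},
$(\max_{|w|=n}|Q(w)|)^{1/n}$ tends to $\inf_{q>0}m(q)^{1/q}=\kappa$ almost surely
on survival. Since $\max_{|w|=n}|Q(w)|\le2\|F_n\|$, we get $\kappa\le1/\lambda$.

On the other hand, $\E|F_n(1)|^\alpha\le C\kappa^{\alpha n}$. For $\alpha\le1$
this follows from subadditivity. For $\alpha>1$ it follows from the von
Bahr--Esseen inequality and $\kappa>1$. So $\kappa<1/\lambda$ would force $X=0$.
We conclude that
\[
|T(u)|^\alpha=e^{-V(u)},\qquad\text{and}\qquad\lambda<1\ \text{ if }\ \alpha\ge1 .
\]

\medskip
\noindent\emph{Step 3: stopping lines.}
For $t>0$ put
\[
\Lambda_t=\{u:\ V(u)>t,\ V(u|k)\le t\text{ for all }k<|u|\},
\]
words with $V(u)=\infty$ being allowed. Let $\Lambda_t'$ be the set of children of
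the words of $\Lambda_t$. Below, $\Lambda$ stands for either line.

Lemma~\ref{rays}, applied to $\lambda W$, gives $\max_{|u|=n}|T(u)|\to0$ almost
surely. So $\Lambda$ is finite, and the intervals $I_u$, $u\in\Lambda$, tile
$[0,1]$. Let $n_t$ be the least length of a word of $\Lambda_t$ with $T(u)\ne0$
(infinite if there is none). Then $n_t\to\infty$ almost surely, and hence
$\max_{u\in\Lambda}|T(u)|\to0$ as $t\to\infty$.

Let $Z^u$ be independent copies of $Z$, independent of the weights, and put
$X^u=Z^u(1)$. Concatenate the functions $T(u)Z^u$, rescaled to the intervals
$I_u$, $u\in\Lambda$. The result has the law of $Z$. Indeed, $\Lambda$ is reached
by replacing one word at a time by its children. Each decision depends only on
weights already revealed, so each replacement preserves the law by \eqref{fix},
and the procedure almost surely stops. In particular
\begin{equation}\label{line}
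X\overset d=\sum_{u\in\Lambda}T(u)X^u,\qquad
\max_{u\in\Lambda_t}|T(u)X^u|\to0\ \text{ in probability}.
\end{equation}
The second assertion holds because the maximum is at most the modulus of
continuity, at scale $b^{-n_t}$, of a process with the law of $Z$. This is where
the continuity of $Z$ is used.

Let $H$ be as in \eqref{H}, and put $\Delta(v)=\sum_iH(vi)-H(v)$. By \eqref{harm},
the $\Delta(v)$ are martingale differences. By \eqref{key},
$\sum_v\E\Delta(v)^2\le C\sum_v\E H(v)^2<\infty$. Now $\sum_{u\in\Lambda}H(u)$
equals $R(x)$ plus the sum of the $\Delta(v)$ over the strict ancestors $v$ of the
words of $\Lambda$. The event that $v$ is such an ancestor belongs to $\F_{|v|}$.
Hence
\begin{equation}\label{mom}
\E\sum_{u\in\Lambda}H(u)=R(x),\qquad
\E\Big(\sum_{u\in\Lambda}H(u)\Big)^2\le C_x .
\end{equation}

Put $\rho(s)=R(\alpha\log^+s)$ and $h(z)=|z|^\alpha\rho(1/|z|)$, with $h(0)=0$. On
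$\Omega_x$ we have $h(T(u))\le H(u)$. By \eqref{mom} and \eqref{barrier},
\begin{equation}\label{tight}
\text{the variables }\ \sum_{u\in\Lambda}h(T(u)),\ t>0,\ \text{ are tight}.
\end{equation}

\medskip
\noindent\emph{Step 4: the tail of $X$.}
Put $f(s)=\PP(|X|>s)$. We show that
\begin{equation}\label{tail}
f(s)=o(s^{-\alpha}\rho(s))\qquad(s\to\infty).
\end{equation}
Take $x=0$ in the definition of $H$. For $K>0$, let $O_{t,K}$ be the expected sum
of $H(u)$ over the words $u\in\Lambda_t$ with $V(u)>t+K$. By \eqref{mto},
\begin{align*}
O_{t,K}&=\sum_{n\ge0}\E\big[R(S_{n+1});\ S_0,\dots,S_n\in[0,t],\ S_{n+1}>t+K\big]\\
&\le\sum_{0\le j\le t}v_j\,\E[R(t+S_1);\ S_1>j+K].
\end{align*}
Here $v_j$ is the expected number of visits of $S$ to $(t-j-1,t-j]$ before it
leaves $[0,t]$.

Put $y_j=(t-j-1)^+$. By optional stopping of the martingale
$R(S_n)\one_{\{\tau_0>n\}}$, the walk makes such a visit with probability at most
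$1/R(y_j)$. From the first visit on, the expected number of visits before it
exceeds $t$ is at most $C(1+j)$, by \eqref{b2} applied to $-S$. So
$v_j\le C(1+j)/R(y_j)$. By subadditivity, $R(t+s)\le C(1+j+s)R(y_j)$ for $s\ge0$.
Hence
\[
O_{t,K}\le C\sum_{j\ge0}(1+j)\,\E[1+j+S_1;\ S_1>j+K].
\]
Since $\E e^{S_1}<\infty$, we can fix $K$ so that $O_{t,K}\le1/2$ for all $t$.

By \eqref{mom}, the sum of $H(u)$ over the words $u\in\Lambda_t$ with
$V(u)\le t+K$ has mean at least $1/2$ and bounded second moment. By the
Paley--Zygmund inequality, it exceeds $1/4$ with probability at least some $c>0$
independent of $t$. Each of its terms is at most $e^{-t}R(t+K)$. So with
probability at least $c$, at least $e^t/(4R(t+K))$ words of $\Lambda_t$ satisfy
$|T(u)|\ge e^{-(t+K)/\alpha}$. Consequently
\[
\PP\Big(\max_{u\in\Lambda_t}|T(u)X^u|>1\Big)\ge
c\Big(1-\exp\Big(-\frac{e^t\,f(e^{(t+K)/\alpha})}{4R(t+K)}\Big)\Big).
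\]
The left side tends to $0$ by \eqref{line}. This proves \eqref{tail}.

The function $\rho$ is non-decreasing, and subadditivity of $R$ gives
$\rho(ss')\le C\rho(s)(1+\log^+s')$. So \eqref{tail} yields, for $s>0$ and
$z\ne0$,
\begin{equation}\label{dom}
\frac{f(s/|z|)}{h(z)}\le Cs^{-\alpha}(1+\log^+s),\qquad
\lim_{z\to0}\frac{f(s/|z|)}{h(z)}=0 .
\end{equation}

\medskip
\noindent\emph{Step 5: conclusion.}
Put $\chi(z)=z/\max(1,|z|)$, $g(z)=\E\chi(zX)$ and
$A(\Lambda)=\sum_{u\in\Lambda}g(T(u))$. As $z\to0$, \eqref{dom}, dominated
convergence and $\alpha<2$ give
\[
\PP(\chi(zX)\ne zX)=o(h(z)),\qquad
\E|\chi(zX)|^2=\int_0^12sf(s/|z|)\,ds=o(h(z)).
\]
Condition on the weights, and use Chebyshev's inequality and \eqref{tight}. We
find that $\sum_{u\in\Lambda}T(u)X^u-A(\Lambda)\to0$ in probability. By
\eqref{line},
\begin{equation}\label{AX}
A(\Lambda_t)\ \text{ and }\ A(\Lambda_t')\ \text{ both converge in law to }X .
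\end{equation}
We deduce that $X=0$ in each of the three possible cases, which contradicts
Step~2.

\smallskip
\emph{Case $\alpha<1$.} By \eqref{dom},
$|g(z)|\le\int_0^1f(s/|z|)\,ds=o(h(z))$. So $A(\Lambda_t)\to0$ in probability, by
\eqref{tight}.

\smallskip
\emph{Case $\alpha>1$.} By \eqref{tail}, $X$ is integrable. By \eqref{fix},
$\E X=\lambda\E X$, so $\E X=0$. Therefore
\[
|g(z)|\le\E(|zX|-1)^+=\int_1^\infty f(s/|z|)\,ds=o(h(z)),
\]
and again $A(\Lambda_t)\to0$.

\smallskip
\emph{Case $\alpha=1$.} Since $d(1)\ge0$, the step $S_1$ is integrable. So
$\E|W_i|\log^+|W_i|<\infty$ for all $i$, and $\E|\xi|\log^+|\xi|<\infty$. For
$w\ne0$ we have
\[
|\chi(wy)-w\chi(y)|=|w|\,\big|\min(|y|,1/|w|)-\min(|y|,1)\big| ,
\]
and hence
\[
|g(wz)-wg(z)|\le|w|\,\Big|\int_1^{1/|w|}f(s/|z|)\,ds\Big| .
\]
By \eqref{dom}, this is at most $Ch(z)(1+|w|\log^+|w|)$, and it is $o(h(z))$ for
fixed $w$. Dominated convergence gives
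$\E\sum_i|g(\lambda W_iz)-\lambda W_ig(z)|=o(h(z))$.

Given the weights attached to the strict ancestors of $\Lambda_t$, the vectors
$W(u)$, $u\in\Lambda_t$, are independent copies of $W$. So by \eqref{tight},
\begin{equation}\label{last}
A(\Lambda_t')-\lambda A(\Lambda_t)-\lambda\sum_{u\in\Lambda_t}g(T(u))\xi(u)\to0
\quad\text{in probability}.
\end{equation}

It remains to bound the last sum. For $0<|w|\le1/e$ and $s\ge0$ we have
$\log(1/|w|)\min(1,|w|s)\le1+\log^+s$. Hence
$\E\psi(w\xi)\le C|w|/\log(1/|w|)$. By \eqref{tail},
\[
|g(z)|\le|z|\int_0^{1/|z|}f(s)\,ds=o\big(h(z)\log(1/|z|)\big),
\]
and in particular $|g(z)|\le|z|^{1/2}$ for small $z$. Together these bounds give
$\E\psi(g(z)\xi)=o(h(z))$. By \eqref{psi}, applied conditionally, and by
\eqref{tight}, the last sum in \eqref{last} tends to $0$ in probability.

Now \eqref{AX} and \eqref{last} show that $X$ and $\lambda X$ have the same law.
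Since $\lambda<1$, we get $X=0$. This completes the proof. \qed

\end{document}
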